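# A short proof of Sobolev regularity for flows of vector fields with exponentially integrable gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Nicolussi Golo and Serra Cassano proved that a vector field with exponentially integrable gradient has a Sobolev flow, with no bound on the divergence. We derive their theorem from one inequality along a single trajectory, followed by ordinary mollification. The proof removes their boundary weight and their restriction $p>2n$, and gives the estimate for every pair of times. We also give short proofs of their theorems on well-posedness and on null sets under sub-exponential integrability.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$ be open, and let $I$ be an interval, which may contain its endpoints. The space $L^1_{\rm loc}(I)$ consists of the functions integrable on compact subintervals of $I$. Throughout,
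$$b\in L^1_{\rm loc}\big(I;W^{1,1}_{\rm loc}(\Omega;\mathbb R^n)\big).$$
We write $D$ for the spatial derivative, $\|\cdot\|$ for the operator norm, $|E|=\mathcal L^n(E)$ for Lebesgue measure, and $\log^+z=\max\{1,\log z\}$.

A *trajectory* is a locally absolutely continuous curve in $\Omega$ with $\dot\gamma(t)=b(t,\gamma(t))$ a.e. The field is *well posed* if a trajectory passes through each point of $I\times\Omega$, and two trajectories that agree at one time agree on their common interval. In that case $\Omega_{t,s}$ is the set of $x$ whose trajectory through $(s,x)$ extends to time $t$, and $X_{t,s}(x)$ is its position at time $t$.

### Previous results

For bounded divergence, Sobolev regularity of the flow under exponential integrability of $Db$ is due to Clop and Jylhä [5] and to Bruè and Nguyen [3]. Ambrosio, Nicolussi Golo and Serra Cassano [1] removed the divergence bound. We label the five theorems on flows in their introduction (A)–(E), in order. In all five, $I$ is open.

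**(A)** This is the well-posedness in Theorem 1 below, under the additional hypothesis $\Theta(z_1)\Theta(z_2)\le\Theta(Cz_1z_2)$ for large $z_1,z_2$. It has an addendum about the endpoints of $I$, which we discuss in Section 6.

**(B)** Let $\Omega=\mathbb R^n$ and $|b|\le\sigma(t)(1+|x|\log^+|x|)$ with $\sigma\in L^1(I)$. Let $\exp(\|Db\|/\log^+\|Db\|)$ be integrable for $dt$ times the Gaussian measure. Then the flow is globally defined on $\overline I$. Moreover, $(X_{t,s})_\#\mathcal L^n$ has a density in the local Orlicz space of $w\mapsto w\exp((\log^+w)^\alpha)$ for $0<\alpha<\alpha_0(t,s)$. Here $\alpha_0$ is positive and continuous, and $\alpha_0(t,t)=1$.

**(C)** If $n=1$ in (B), then $X_{t,s}$ is locally absolutely continuous.

**(D)** Let $I$, $\Omega$ and $b$ be bounded, let $\ell$ be the length of $I$, and let $p>2n$. Assume
$$\Lambda_p:=\int_I\int_\Omega\min\Big\{\ell,\frac{\operatorname{dist}(x,\partial\Omega)}{\sup|b|}\Big\}^{-\frac n{p-n}}\exp\Big(\frac{\ell p^2}{p-n}\|Db\|\Big)\,dx\,dt<\infty .$$
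Then $b$ is well posed on $\overline I\times\Omega$. For every $t$ and almost every $s$, the maps $X_{t,s}$ and $X_{s,t}$ are $W^{1,p}$ on their domains, and
$$\int_I\int_{\Omega_{t,s}}\|DX_{t,s}\|^p\,dx\,ds\le\ell^{\frac n{p-n}}\Lambda_p .$$

**(E)** Let $b$ be a bounded field on $\mathbb R^n$, with each $b(t,\cdot)$ supported in a bounded open set $\Omega$. Let $\ell<\infty$, $p>n$ and $M':=\int_I\int_\Omega\exp(\frac{\ell p^2}{p-n}\|Db\|)<\infty$. Then $b$ is well posed. For all $s,t\in\overline I$, we have $\Omega_{t,s}=\Omega$, $X_{t,s}\in W^{1,p}(\Omega;\mathbb R^n)$ and $\int_\Omega\|DX_{t,s}\|^p\le M'/\ell$.

Our main target is (D), together with its variant (E) and the theorem (A) on which both rest. We know of no proof of (D) or (E) other than the one in [1].

### Results

**Theorem 1 (well-posedness).** Let $\Theta:[0,\infty)\to(0,\infty)$ be nondecreasing, and assume:

- (i) $\Theta^{1/q}$ is convex, where $n<q<\infty$ or $q=n=1$;
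- (ii) $\displaystyle\int_1^\infty\frac{\Theta'(z)}{z\,\Theta(z)}\,dz=\infty$.

Suppose that each point of $\Omega$ has a neighbourhood $U$ and a constant $c>0$ for which $t\mapsto\int_U\Theta(c\|Db(t,x)\|)\,dx$ is in $L^1_{\rm loc}(I)$.

Then $b(t,\cdot)$ has a continuous representative for a.e. $t$, and this representative is well posed. The sets $\Omega_{t,s}$ are open, and $X_{t,s}:\Omega_{t,s}\to\Omega_{s,t}$ is a homeomorphism.

**Theorem 2 (Sobolev regularity).** Let $I$ be compact of length $\ell>0$, let $\Omega$ be bounded, and let $1<p<\infty$. Assume
$$M:=\int_I\int_\Omega\exp\big(\ell(p+n)\|Db\|\big)\,dx\,dt<\infty .$$
Then the continuous representative of $b$ is well posed, and for **all** $s,t\in I$,
$$X_{t,s}\in W^{1,p}(\Omega_{t,s};\mathbb R^n),\qquad\int_{\Omega_{t,s}}\|DX_{t,s}\|^p\,dx\le\frac M\ell .$$

**Theorem 3 (null sets).** Under the hypotheses of Theorem 1, every $X_{t,s}$ maps null sets to null sets, and $(X_{t,s})_\#\mathcal L^n$ has a density $w$ on $\Omega_{s,t}$. If $n=1$, then $X_{t,s}$ is locally absolutely continuous.

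These hypotheses hold if $\exp(\|Db\|/\log^+\|Db\|)\in L^1_{\rm loc}(I\times\Omega)$, and in that case
$$w\exp\big((\log^+w)^\alpha\big)\in L^1_{\rm loc}(\Omega_{s,t})\qquad\text{for }0<\alpha<e^{-n|t-s|}.$$

Section 6 deduces (A)–(E). We do not revisit the applications to PDEs in [1].

### What is new

The proof of (D) in [1] applies Gronwall's and Jensen's inequalities and then changes variables. This produces the Jacobian of the inverse flow. That Jacobian is bounded in terms of the unknown Sobolev norm, and is absorbed after an integration in both time variables. The lifetimes of trajectories enter as a weight. The proof then needs an averaging argument near $\partial\Omega$, which forces $p>2n$, and a weighted approximation theorem from a separate paper [2].

We observe that one number, the integral $G$ of $\|Db\|$ along a trajectory, gives both the upper bound $e^G$ for the derivative and the lower bound $e^{-nG}$ for the Jacobian at all intermediate times. Jensen's inequality with exponent $p+n$ in place of $p$ therefore supplies the Jacobian before any integration in space. The result is inequality (7) below. The absorption, the weight, the boundary argument and the approximation theorem all become unnecessary.

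Theorems 1 and 3 follow from one elementary bound on averages, Lemma 4. It replaces the potential estimates and the multiplicative hypothesis in the proof of (A). It also replaces the appeal to the main theorem of [4] in the proof of (B). Theorem 3 answers the question, raised in [1], of whether (C) extends to sub-exponential integrability of higher order.

Several ingredients are borrowed. The use of Jensen's inequality in time goes back at least to Cruzeiro [6] and appears in [1, 3]. Uniqueness is proved by Osgood's method [9], as in [1, 10]. For $\Theta(z)=\exp(z/\log z)$, the volume estimate and the summation over level sets in Section 5 follow ideas of Clop, Jiang, Mateu and Orobitg [4], who work through the transport equation.

### Classical tools

Apart from basic real analysis, we use three textbook facts; see [7] for the first and [8] for the ODE theory.

1. **Morrey's inequality.** Let $q>n$ or $q=n=1$, and let $B$ be a ball of radius $r$. If $u\in W^{1,1}(B)$ and $Du\in L^q(B)$, then $u$ has a continuous representative, and
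$$\operatorname{osc}_Bu\le C_{n,q}\,r\Big(\frac1{|B|}\int_B\|Du\|^q\Big)^{1/q}.$$

2. **Carathéodory's theorem.** Call a field *Carathéodory* if it is measurable in $t$, continuous in $x$, and bounded on each compact set of points $x$ by a locally integrable function of $t$. Such a field has a trajectory through every point. A trajectory can be continued as long as it stays in a compact subset of the spatial domain.

3. **Smooth flows.** Let $f$ be a field on $\mathbb R^n$ that is measurable in time and smooth in $x$, with $f$, $Df$ and $D^2f$ bounded by an integrable function of time. Its flow maps $Y_v$ are $C^1$ diffeomorphisms, and with $J_v=\det DY_v$,
$$\partial_vDY_v=Df(v,Y_v)\,DY_v,\qquad\partial_vJ_v=\operatorname{div}f(v,Y_v)\,J_v.\tag{1}$$

## 2. Proof of Theorem 1

Put $\Phi=\Theta^{1/q}$. This function is convex, nondecreasing and, by (ii), not constant. Hence it tends to infinity. Fix $\lambda_0$ with $\Phi(\lambda_0)\ge2\Phi(0)$. By convexity, $\Theta$ is locally Lipschitz and strictly increasing on $[\lambda_0,\infty)$. For $m>0$ define
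$$L(m)=\min\{\lambda\ge\lambda_0:\Theta(\lambda)\ge1/m\},\qquad F(m)=\int_m^1\frac{dr}{rL(r)} .$$
The function $F$ is $C^1$ and decreasing. The substitution $r=1/\Theta(\lambda)$ turns (ii) into
$$F(0):=\lim_{m\downarrow0}F(m)=+\infty.\tag{2}$$

**Lemma 4.** If $0<|E|<\infty$ and $f\ge0$ is measurable on $E$, then
$$\Big(\frac1{|E|}\int_Ef^q\Big)^{1/q}\le L(|E|)\Big(1+2\Big(\int_E\Theta(f)\Big)^{1/q}\Big).$$

*Proof.* Let $\lambda=L(|E|)$. For $z\ge\lambda$, convexity gives
$$\Phi(\lambda)\le\Phi(0)+\frac\lambda z\Phi(z)\le\frac12\Phi(\lambda)+\frac\lambda z\Phi(z).$$
Hence $z\le\lambda\big(1+2\Phi(z)/\Phi(\lambda)\big)$ for all $z\ge0$. Put $z=f$, take $L^q$ means over $E$, and use $|E|\,\Phi(\lambda)^q\ge1$. ∎

Let $U\Subset\Omega$ be open. Covering $\overline U$ by finitely many of the given neighbourhoods, we find $c>0$ such that
$$h(t):=\frac1c\Big(1+2\Big(\int_U\Theta(c\|Db(t,x)\|)\,dx\Big)^{1/q}\Big)\in L^1_{\rm loc}(I).\tag{3}$$
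By Lemma 4 and Morrey's inequality, $b(t,\cdot)$ has a continuous representative for a.e. $t$, and
$$\operatorname{osc}_Bb(t,\cdot)\le C\,h(t)\,r\,L(|B|)\tag{4}$$
for every ball $B\subset U$ of radius $r$. From now on $b$ denotes this representative, set to zero at the exceptional times.

**Existence.** The value $b(t,x)$ is a limit of spatial averages, so it is measurable in $t$. By (4),
$$\sup_B|b(t,\cdot)|\le\frac1{|B|}\int_B|b(t,\cdot)|+C\,h(t)\,r\,L(|B|),$$
and the right side is in $L^1_{\rm loc}(I)$. So Carathéodory's theorem applies.

**Uniqueness.** Suppose that two trajectories agree at some time but not identically. Then their distance $d=|\gamma_1-\gamma_2|$ vanishes at some $t_0$ and is positive on an open interval with endpoint $t_0$. Take $U$ containing $\gamma_1(t_0)$, and let $m(t)$ be the volume of the ball $B(\gamma_1(t),2d(t))$. For a.e. $t$ in that interval close to $t_0$, (4) gives $|d'|\le2Ch\,d\,L(m)$. Since $m'/m=n\,d'/d$, this says
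$$|(F\circ m)'|\le2nC\,h .$$
Thus $F(m(t))$ stays bounded as $t\to t_0$, contradicting (2).

**Continuous dependence.** This is a standard consequence of uniqueness. We include the proof in the form needed later. Here and below we take $s\le t$; the other case follows by reversing time.

**Lemma 5.** Let $\gamma:[s,t]\to\Omega$ be a trajectory of $b$, contained in an open set $V\Subset\Omega$. Let $b_k$ be Carathéodory fields with $\int_s^t\sup_V|b_k-b|\,dv\to0$, and let $x_k\to\gamma(s)$. Let $\gamma_k$ be a maximal trajectory of $b_k$ through $(s,x_k)$. Then $\gamma_k$ is defined on $[s,t]$ for large $k$, and $\gamma_k\to\gamma$ uniformly there.

*Proof.* Fix $0<\delta<\operatorname{dist}(\gamma([s,t]),\partial V)$. The curve $\gamma_k$ can be continued as long as $|\gamma_k-\gamma|\le\delta$. Suppose that, for infinitely many $k$, this distance reaches $\delta$ at a first time $t_k\le t$.

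The curves $\gamma_k$, stopped at $t_k$, have speed at most $\sup_V|b|+\sup_V|b_k-b|$, so they are equicontinuous. Along a subsequence, $t_k\to t_*$ and the stopped curves converge uniformly to a curve $\eta$. Passing to the limit in the integral equation, by dominated convergence, shows that $\eta$ is a trajectory of $b$ on $[s,t_*]$. But $\eta(s)=\gamma(s)$ and $|\eta(t_*)-\gamma(t_*)|=\delta$, contradicting uniqueness. ∎

Taking $b_k=b$ shows that $\Omega_{t,s}$ is open and that $(v,x)\mapsto X_{v,s}(x)$ is continuous on $[s,t]\times\Omega_{t,s}$. By uniqueness, $X_{s,t}$ is the inverse of $X_{t,s}$. This proves Theorem 1. ∎

## 3. Mollification

Let $b$ be as in Theorem 1. Fix $s\le t$ and an open set $A\Subset\Omega_{t,s}$. During $[s,t]$, the trajectories starting in $\overline A$ fill a compact set $K\subset\Omega$. Choose open sets with $K\subset V\Subset U\Subset\Omega$, and put
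$$b_k(v,\cdot)=\big(\mathbf 1_U\,b(v,\cdot)\big)*\rho_k .$$
Here $\rho_k\ge0$ are standard mollifiers whose radii tend to zero and are smaller than $\operatorname{dist}(V,\partial U)$. Let $Y_v^k$ be the flow of $b_k$ from time $s$ to time $v$. It satisfies (1), and we need two further facts.

First,
$$Y^k_v(x)\to X_{v,s}(x)\quad\text{uniformly on }[s,t]\times\overline A.\tag{5}$$
Indeed, $\sup_V|b_k-b|$ tends to zero at each time and is at most $2\sup_U|b|$. So Lemma 5 applies to every convergent sequence of initial points in the compact set $\overline A$. After discarding finitely many $k$, we have $Y^k_v(A)\subset V$ for all $v\in[s,t]$.

Second, for every convex nondecreasing $\Psi\ge0$ and a.e. $v$,
$$\int_V\Psi(\|Db_k(v,y)\|)\,dy\le\int_U\Psi(\|Db(v,y)\|)\,dy.\tag{6}$$
Indeed, Jensen's inequality gives $\Psi(\|Db_k\|)\le\big(\mathbf 1_U\Psi(\|Db\|)\big)*\rho_k$ on $V$.

## 4. Proof of Theorem 2

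Put $\beta=\ell(p+n)$ and $\Psi(z)=e^{\beta z}-1$. Theorem 1 applies with $\Theta=\exp$ and $c=\beta$. Take $A$ and $b_k$ as in Section 3, and write $Y_v=Y_v^k$.

Fix $x\in A$. Let $g(v)=\|Db_k(v,Y_v(x))\|$ on $[s,t]$, let $g=0$ on the rest of $I$, and put $G=\int_Ig$. By (1), Gronwall's inequality and the bound $|\operatorname{div}b_k|\le n\|Db_k\|$,
$$\|DY_t(x)\|\le e^{G},\qquad e^{-nG}\le\min\{1,J_v(x)\}\quad\text{for all }v\in[s,t].$$
Jensen's inequality on $I$ gives
$$e^{(p+n)G}\le\frac1\ell\int_Ie^{\beta g(v)}\,dv=1+\frac1\ell\int_s^t\Psi(g(v))\,dv .$$
Multiplying by $e^{-nG}$, we obtain
$$\boxed{\ \|DY_t(x)\|^p\le1+\frac1\ell\int_s^t\Psi\big(\|Db_k(v,Y_v(x))\|\big)\,J_v(x)\,dv.\ }\tag{7}$$
Integrate over $A$, substitute $y=Y_v(x)\in V$, and use (6):
$$\int_A\|DY^k_t\|^p\le|A|+\frac1\ell\int_s^t\int_V\Psi(\|Db_k\|)\le|\Omega|+\frac1\ell\int_I\int_\Omega\big(e^{\beta\|Db\|}-1\big)=\frac M\ell .$$

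By (5), weak compactness in $L^p$ and weak lower semicontinuity, $X_{t,s}\in W^{1,p}(A;\mathbb R^n)$ and $\int_A\|DX_{t,s}\|^p\le M/\ell$. Let $A$ increase to $\Omega_{t,s}$. Since $\Omega$ is bounded, $X_{t,s}$ itself is in $L^p(\Omega_{t,s})$, and the theorem follows. ∎

**Remark.** For $p>n$, the factor $p+n$ cannot be replaced by $p-n$. On the unit ball, with $I=[0,\ell]$, take
$$b(x)=\kappa\,x\log\frac1{|x|},\qquad\kappa\ell=\log\frac p{p-n}.$$
Then $\|Db\|\le\kappa(1+\log(1/|x|))$ and $\kappa\ell(p-n)<n$, so $\exp(\ell(p-n)\|Db\|)$ is integrable. However, $X_{\ell,0}(x)=|x|^{-n/p}x$ is not in $W^{1,p}$. This is the radial version of an example in [1].

## 5. Proof of Theorem 3

Keep the notation of Section 3, and let $h$ be given by (3). Put
$$\mu(E)=|\{x\in A:X_{t,s}(x)\in E\}|,\qquad H=n\int_s^th(v)\,dv .$$
We claim that, for every Borel set $E$ of finite measure,
$$F(\mu(E))\ge F(|E|)-H.\tag{8}$$

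By outer regularity we may assume that $E$ is open. Let $A_k=\{x\in A:Y_t^k(x)\in E\}$. If this open set is nonempty, then $m(v)=|Y_v^k(A_k)|=\int_{A_k}J_v$ is positive and absolutely continuous. Use (1), Hölder's inequality, Lemma 4, and (6) for the convex function $\Theta(c\,\cdot)$. They give
$$|m'(v)|\le n\int_{Y^k_v(A_k)}\|Db_k(v,y)\|\,dy\le n\,h(v)\,m(v)\,L(m(v)),$$
that is, $|(F\circ m)'|\le nh$. Since $m(s)=|A_k|$ and $m(t)\le|E|$, we get $F(|A_k|)\ge F(|E|)-H$. This also holds if $A_k$ is empty. By (5) and Fatou's lemma, $\mu(E)\le\liminf_k|A_k|$, which proves (8).

**Null sets.** By (2) and (8), $|E|=0$ implies $\mu(E)=0$. Letting $A$ increase to $\Omega_{t,s}$ gives $(X_{t,s})_\#\mathcal L^n\ll\mathcal L^n$. Equivalently, $X_{s,t}$ maps null sets to null sets. Reversing time exchanges the roles of $s$ and $t$.

If $n=1$, then $X_{t,s}$ is continuous and monotone on each component of its domain. Its Stieltjes measure $E\mapsto|X_{t,s}(E)|$ is absolutely continuous, so $X_{t,s}$ is locally absolutely continuous.

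**Sub-exponential functions.** Let $P(z)=\log z\cdot\log\log z\cdots$ be the product of the first $N$ iterated logarithms, and let $f(z)=z/P(z)$. Then $f'\sim1/P$ and $f''=O(1/z)=o(f'^2)$. So $e^{f/q}$ is increasing and convex on some half-line $[z_0,\infty)$, and $\int^\infty f'(z)\,dz/z=\infty$. Hence
$$\Theta(z)=\varepsilon\exp f(\max\{z,z_0\})$$
satisfies (i) and (ii), with $q=n+1$, for every $\varepsilon>0$. In particular, (C) extends to every order $N$.

**The density.** Assume now that $\exp(\|Db\|/\log^+\|Db\|)$ is locally integrable. Use the function $\Theta$ above with $N=1$ and $c=1$. For each fixed $\varepsilon$,
$$L(r)\sim\log(1/r)\log\log(1/r)\qquad\text{as }r\to0 .$$
By (3), $H\to n(t-s)$ as $\varepsilon\to0$. Choose $a$ with $\alpha<a<e^{-n(t-s)}$, and fix $\varepsilon$ so small that $(1+\varepsilon)H\le\log(1/a)$.

If $|E|$ is small, then so is $\mu(E)$, by (8). If moreover $\mu(E)>|E|$, then (8) gives
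$$\log\frac{\log\log(1/|E|)}{\log\log(1/\mu(E))}=\int_{|E|}^{\mu(E)}\frac{dr}{r\log(1/r)\log\log(1/r)}\le(1+\varepsilon)H\le\log\frac1a .$$
Therefore, whenever $|E|$ is sufficiently small,
$$\mu(E)\le\exp\big(-(\log(1/|E|))^a\big).$$
In the remaining case $\mu(E)\le|E|$, this bound is immediate because $a<1$.

Let $w_A=w\,\mathbf 1_{X_{t,s}(A)}$ be the density of $\mu$, and let $E_j=\{w_A>e^j\}$. Then $|E_j|\le|A|e^{-j}$, so $\mu(E_j)\le e^{-(j/2)^a}$ for large $j$. Since $\alpha<a$,
$$\int w_A\exp\big((\log^+w_A)^\alpha\big)\le e|A|+\sum_{j\ge1}e^{(j+1)^\alpha}\mu(E_j)<\infty .$$
Every compact subset of $\Omega_{s,t}$ lies in some $X_{t,s}(A)$, so the theorem follows. ∎

## 6. The statements of [1]

**(D).** The weight in $\Lambda_p$ is at least $\ell^{-n/(p-n)}$, and $p+n<p^2/(p-n)$. Hence
$$M\le\ell^{\frac n{p-n}}\Lambda_p<\infty .$$
Since $b$ is bounded, it follows that $b\in L^1(\overline I;W^{1,1}(\Omega;\mathbb R^n))$. Theorem 2 on $\overline I$ gives well-posedness, and gives $W^{1,p}$ regularity for every pair of times. Integrating its estimate over $s\in I$ gives the estimate in (D), with the same constant.

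**(E).** Here $b$ and $Db$ vanish outside $\Omega$, so Theorem 1 applies on $\overline I\times\mathbb R^n$. Trajectories exist on all of $\overline I$ because $b$ is bounded. Points outside $\Omega$ are stationary, so by uniqueness no trajectory leaves $\Omega$. Thus $\Omega_{t,s}=\Omega$. Now apply Theorem 2 and use $M\le M'$.

**(B) and (C).** The hypotheses of (B) imply those of both parts of Theorem 3 on $\overline I\times\mathbb R^n$. Along a trajectory, $|\frac d{dt}\log\log(e+|\gamma|)|\le\sigma(t)$, so the flow is global. Theorem 3 gives (C), and gives (B) with $\alpha_0(t,s)=e^{-n|t-s|}$.

**(A).** For $n>1$, the convexity hypothesis in [1] is that $\Theta^{(\alpha-1)/\alpha}$ is convex for some $1<\alpha<n/(n-1)$. This is (i) with $q=\alpha/(\alpha-1)$. For $n=1$ it is (i) with $q=1$. So Theorem 1 gives well-posedness on $I\times\Omega$.

The addendum to (A) asserts well-posedness on $\overline I\times\Omega$ when, locally in space, $|b|\le\sigma(t)$ with $\sigma\in L^1(I)$. Existence from an endpoint follows from Carathéodory's theorem. Uniqueness follows from Theorem 1 applied to $\overline I$, provided that the functions $t\mapsto\int_U\Theta(c\|Db\|)$ are integrable up to that endpoint. They are in (B)–(E).

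This proviso is missing from the wording in [1], but it cannot be dropped. On $(0,1)\times\mathbb R$, the field $b(t,x)=\min\{|x|/t,1\}$ is bounded and has $|Db|\le1/t$, so it satisfies the hypotheses as worded there. Yet all the curves $\gamma(t)=\theta t$, $0\le\theta\le1$, are trajectories starting from $(0,0)$.
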